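# Analytic theory of mean-field effects in the interference of a chain of Bose condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density spectrum of a long chain of Bose condensates released from an optical lattice has narrow peaks due to coherence and wide peaks due to phase disorder. The effect of interactions on these peaks has so far been found by solving the Pitaevskii–Gross equation numerically. We treat the same equation analytically. For any repulsion and any coherence, we prove that the narrow peaks stay at multiples of the reciprocal lattice vector and that the wide peaks obey Rayleigh statistics. We then obtain the spectrum to first order in the interaction, with a remainder uniform in the chain length. For narrow condensates this gives explicit laws for the shifts and heights of the peaks. At the Talbot time the principal wide peak moves to lower momenta at every degree of coherence. For uncorrelated phases the shift changes sign at both short and long expansion times.

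## 1. Introduction

Light behind a grating and matter waves released from an optical lattice obey the same linear equation. Both show the Talbot effect, the revival of a periodic field during free propagation [1, 2]. Matter waves, however, interact, and the phases of their sources may fluctuate. Even independent condensates produce sharp fringes [3].

Makhalov and Turlapov observed the near-field interference of a long chain with fluctuating phases [4]. Its density spectrum contains narrow Talbot peaks and wide peaks caused by the disorder. The wide peaks lie about 10% below the positions expected for an ideal gas. The ideal-gas spectrum is now known analytically for arbitrary disorder [5].

Interactions have been included numerically. Höllmer et al. studied the damping of the revivals [7]. Mosaki and Turlapov solved the Pitaevskii–Gross equation for 50 condensates with the parameters of the experiment [6]. They found that the narrow peaks do not move, that the wide peaks move to lower momenta, and that this shift is very sensitive to the condensate width. To our knowledge, none of these findings has been derived, and no formula for the shift is available.

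In this paper we derive them within the model of [6], and find how the shifts and heights depend on time and coherence. Two tools come from other fields. The first-order expansion over Gaussian pulses is standard in fibre optics [8], and its point-source limit appears in work on Dirac combs [9]. To reach arbitrary repulsion we use Klaus's recent existence theorem for non-decaying solutions [10]; see also [11].

Section 2 defines the model. Section 3 establishes the properties that hold at any repulsion. Section 4 gives the first-order spectrum, and Section 5 the positions and heights of its peaks. Section 6 compares the results with [4, 6], and Section 7 concludes.

## 2. Model and initial conditions

We set $\hbar=m=1$ and normalize each condensate to unity. The model of [6] is

$$
i\partial_t\psi=-\tfrac12\partial_z^2\psi+G|\psi|^2\psi,\qquad 
\psi(z,0)=\sum_{j=1}^K c_j\psi_j(z,0),\qquad c_j=e^{i\varphi_j},
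\tag{1}
$$

where $\psi_j$ is a freely expanding Gaussian,

$$
\psi_j(z,t)=\frac{(2\pi\sigma^2)^{-1/4}}{\sqrt{1+it/2\sigma^2}}\exp\left[-\frac{(z-jd)^2}{4\sigma^2+2it}\right].
$$

The coupling is $G=\frac43\pi^{1/4}(2a\sigma N_0)^{1/2}\omega_\perp\ge0$. Here $a$ is the scattering length, $N_0$ the number of bosons per condensate, and $\omega_\perp$ the radial trap frequency. The Talbot time is $T_d=d^2/\pi$. We use the dimensionless parameters

$$
\gamma=\frac{2G\sigma}{\sqrt\pi},\qquad \varepsilon=\frac\sigma d .
$$

The first is the ratio of the interaction energy of one condensate to its axial kinetic energy.

The increments $\Delta_\beta=\varphi_{\beta+1}-\varphi_\beta$ are independent centred normal variables, with coherence factor $\alpha=\langle e^{i\Delta_\beta}\rangle$. For integers $q_\beta$, therefore,

$$
\Big\langle \exp\Big(i\sum_\beta q_\beta\Delta_\beta\Big)\Big\rangle=\alpha^{\sum_\beta q_\beta^2}.
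\tag{2}
$$

The value $\alpha=0$ denotes independent uniform phases. The observable is the spectrum $\tilde n(k)=\int n(z)e^{-ikz}dz$ of the density $n=|\psi(z,t)|^2$.

## 3. General properties of the spectrum at any repulsion

Fix $t,\sigma,d,\alpha$ and any $G\ge0$. We show that there are smooth functions $B(k)$ and $S(k)$ such that

$$
\langle\tilde n(k)\rangle=B(k)\sum_{j=1}^Ke^{-ikjd}+O(1),\qquad
\lim_{K\to\infty}\frac{\langle|\tilde n-\langle\tilde n\rangle|^2\rangle}{K}=S(k).
\tag{3}
$$

Thus peaks of height proportional to $K$ occur only at $kd\in2\pi\mathbb Z$, and no repulsion can displace them.

For $kd\notin\pi\mathbb Z$, the variable $\tilde n/\sqrt K$ tends to a circular complex Gaussian. Wherever $S>0$, it follows that

$$
\langle|\tilde n|\rangle\simeq\sqrt{\frac{\pi KS(k)}4},\qquad
\frac{\text{standard deviation of }|\tilde n|}{\langle|\tilde n|\rangle}\to\sqrt{\frac4\pi-1}\approx0.52 .
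\tag{4}
$$

The first relation was known for the ideal gas with $\alpha=0$ [4]. Finally, the mean and the variance per condensate are analytic in $\gamma$ near zero, with a radius and bounds independent of $K$.

**Norms.** Let $P_\nu$, $\nu\in\mathbb Z$, be the translates of a smooth even momentum filter supported in $(-1,1)$, with $\sum P_\nu=1$. Define

$$
\|F\|_r=\sum_\nu(1+|\nu|)^r\sup_z|P_\nu F|,\qquad
\|F\|_{r,z_0}=\sum_\nu\sup_z\,(1+|\nu|+|z-z_0|)^r|P_\nu F(z)| .
$$

The norm $\|\cdot\|_0$ defines the modulation space $M^{\infty,1}$, and the following estimates are of a standard type [12]. Momenta add in a product, and the kernel of $P_\nu$ decays rapidly. Hence

$$
\|FH\|_r\le C(\|F\|_r\|H\|_0+\|F\|_0\|H\|_r),\qquad 
\|FH\|_{r,z_0}\le C\|F\|_r\|H\|_{r,z_0}.
\tag{5}
$$

On the range of $P_\nu$, the free propagator $U(t')$ is a convolution with a rapidly decaying kernel centred at $\nu t'$. It is therefore bounded in both norms for $0\le t'\le t$.

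**A bound independent of the phases.** The theorem of [10] states that every initial value in $M^{\infty,1}(\mathbb R)$ generates a unique global mild solution of the defocusing cubic equation. We need a bound common to all sequences $\{c_j\}_{j\in\mathbb Z}$ with $|c_j|\le1$. These include the finite chains.

Choose one sequence $c^*$ that contains every finite string of rational points of the unit disc. By [10], its solution $\psi^*$ has bounded $\|\cdot\|_0$ on $[0,t]$. By (5) and Gronwall's inequality, every $\|\psi^*\|_r$ is then bounded.

Any sequence $c$ is a pointwise limit of shifts of $c^*$. The corresponding shifts of $\psi^*$ have uniformly bounded derivatives, so a subsequence converges locally to a solution with data $c$. The limit obeys the same norm bounds by Fatou's lemma. By uniqueness, these bounds hold for the solution with any $c$.

**Locality.** The difference $w=\psi-\psi'$ of two such solutions obeys the real-linear equation

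$$
i\partial_tw=-\tfrac12\partial_z^2w+G(|\psi|^2+|\psi'|^2)w+G\psi\psi'\bar w .
$$

By (5) and Gronwall's inequality, the response to the initial term $(c_j-c'_j)\psi_j$ has norm $\|\cdot\|_{r,jd}$ at most $C_r|c_j-c_j'|$. Summing the responses gives, for every $r>2$,

$$
|n(z)-n'(z)|\le C_r\sum_j\frac{|c_j-c'_j|}{(1+|z-jd|)^{r}} .
\tag{6}
$$

**Statistics.** Let $n_\infty$ be the density of the infinite chain, and put

$$
Z_j=\int_{-d/2}^{d/2}n_\infty(jd+z)e^{-ikz}dz .
$$

This sequence is bounded and stationary, because the density does not depend on the overall phase. By (6),

$$
\tilde n=\sum_{j=1}^Ke^{-ikjd}Z_j+O(1).
$$

Deleting all condensates more than $J$ sites from $j$ changes $Z_j$ by $O(J^{1-r})$. The truncated variable depends only on the increments inside that window. The covariances of the $Z_j$ therefore decay faster than any power. This proves (3), with

$$
B=\langle Z_0\rangle,\qquad S=\sum_je^{-ikjd}\,\mathrm{Cov}(Z_j,\bar Z_0).
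$$

The truncated variables are bounded and have a finite range of dependence, so their sum obeys the central limit theorem [13]. The variance per site of the truncation error vanishes as $J\to\infty$, so the full sum obeys it too. The limit is circular when $e^{2ikd}\ne1$, since then $\langle(\tilde n-\langle\tilde n\rangle)^2\rangle=O(\sqrt K)$. The bounded variance gives convergence of the mean modulus, and (4) follows.

For small complex $G$, treat $\psi$ and $\bar\psi$ as independent fields. By (5), their Picard iteration converges in a disc of $G$ independent of $c$. All the bounds above hold uniformly in this disc, which proves the analyticity. This step does not use [10], and neither do Sections 4 and 5.

## 4. The spectrum to first order in the interaction

Introduce

$$
L=\frac1{2\varepsilon},\qquad \tan\Theta=\frac t{2\sigma^2},\qquad \lambda=L\cos\Theta,\qquad 
\kappa=L^2\sin2\Theta=\frac{d^2t}{t^2+4\sigma^4},
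$$

$$
x_l=\frac{kd-l\kappa}{2\lambda},\qquad w_l=e^{-(l^2\lambda^2+x_l^2)/2}.
$$

Two free condensates $l$ sites apart contribute the Gaussian peak

$$
\int\bar\psi_{j+l}\psi_je^{-ikz}dz=w_le^{-ik(j+l/2)d}.
$$

The interaction mixes four condensates. Its dynamics enters through the kernel

$$
T^l_{\mu\nu}=\int_0^\Theta\frac{V\,d\vartheta}{\cos\vartheta},\qquad
V=\exp\left[-(\mu^2+\nu^2)\xi^2+(\mu+\nu)\xi u-\frac{u^2}4-i\mu\nu L^2\sin2\vartheta\right],
\tag{7}
$$

where $\xi=L\cos\vartheta$ and $u=(l\lambda-ix_l)e^{-i(\Theta-\vartheta)}$.

The phases enter through $Y=\bar c_l\bar c_{\mu+\nu}c_\mu c_\nu$ and

$$
Q_\beta=\mathrm{Cov}(c_{\beta+l'}\bar c_\beta,\,Y),\qquad
M^{l'l}_{\mu\nu}(k)=\sum_\beta Q_\beta\,e^{ikd[\beta+(l'-l)/2]} .
$$

By (2), the last sum is finite, and each $Q_\beta$ is a difference of two powers of $\alpha$.

For all $\alpha$, $\varepsilon$ and $t$, the result is

$$
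S(k)=\sum_{l,l'}w_lw_{l'}\Big[M^{l'l}_{00}+2\gamma\,\mathrm{Im}\sum_{\mu,\nu}M^{l'l}_{\mu\nu}T^l_{\mu\nu}\Big]+O(\gamma^2),
\tag{8}
$$

$$
B\Big(\frac{2\pi j}d\Big)=\sum_l(-1)^{jl}w_l\Big[\alpha^{|l|}+\gamma\,\mathrm{Im}\sum_{\mu,\nu}\langle Y\rangle T^l_{\mu\nu}\Big]+O(\gamma^2).
\tag{9}
$$

At $\gamma=0$ these reduce to the long-chain spectrum of [5].

To derive them, write the first-order change of $\tilde n$ as $D(k)+\overline{D(-k)}$, where

$$
D(k)=-iG\int_0^tdt'\int dz\,\Big(\sum_j\bar c_j\bar\chi_j\Big)|\psi^{(0)}|^2\psi^{(0)} .
$$

Here $\psi^{(0)}=\sum c_j\psi_j$, and

$$
\chi_j=U(t'-t)e^{ikz}\psi_j(t)=e^{ikz+ik^2(t-t')/2}\,\psi_j(z+k(t-t'),t').
$$

Every quadruple of site indices has a unique form $(j+l,\,j+\mu+\nu,\,j+\mu,\,j+\nu)$. Put $\tan\vartheta=t'/2\sigma^2$ and $X=z\cos\vartheta/2\sigma$. Completing squares gives

$$
\bar\chi_l\psi_0=w_le^{-ikld/2}\,\frac{\cos\vartheta}{\sqrt{2\pi}\,\sigma}\,e^{-2(X-u/2)^2},
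$$

$$
\frac{\bar\psi_{\mu+\nu}\psi_\mu\psi_\nu}{\psi_0}=\frac{\cos\vartheta}{\sqrt{2\pi}\,\sigma}\,
e^{-2[X-(\mu+\nu)\xi]^2+2\mu\nu\xi^2-i\mu\nu L^2\sin2\vartheta}.
$$

The $z$ integral of their product is $w_le^{-ikld/2}V\cos\vartheta/(2\sqrt\pi\sigma)$. Since $dt'=2\sigma^2d\vartheta/\cos^2\vartheta$,

$$
D(k)=-\frac{i\gamma}2\sum_{j,l,\mu,\nu}w_le^{-ik(j+l/2)d}\,T^l_{\mu\nu}\,
\bar c_{j+l}\bar c_{j+\mu+\nu}c_{j+\mu}c_{j+\nu}.
$$

The sums per condensate converge absolutely, because

$$
w_l|V|=w_l^{1/2}\exp\left[-(\mu\xi-\tfrac12\mathrm{Re}\,u)^2-(\nu\xi-\tfrac12\mathrm{Re}\,u)^2\right].
\tag{10}
$$

The distribution of the phases is symmetric under reflection of the chain. The changes of the variance and of the narrow-peak amplitude are therefore $4\,\mathrm{Re\,Cov}(\tilde n^{(0)}(-k),D(k))$ and $2\,\mathrm{Re}\langle D\rangle$. Dividing by $K$ gives (8) and (9). Section 3 justifies taking $K\to\infty$ order by order.

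## 5. Positions and heights of the peaks

### 5.1. Results

Consider narrow condensates, $\varepsilon\to0$ at fixed $t/T_d$, so that $\kappa\simeq\pi T_d/t$ and $\lambda\simeq\kappa\varepsilon$. The $l$-th wide peak of the ideal gas lies at $k_l^{(0)}=l\kappa/d$. We write its position $k_l$, its height $H_l=\sqrt{S(k_l)}$, and the height of the first narrow peak as

$$
\frac{k_l}{k_l^{(0)}}=1+\gamma\frac{2\sigma^2}tC_l,\qquad
\frac{H_l}{H_l^{(0)}}=1+\gamma h_l,\qquad
\frac{B(2\pi/d)}{B^{(0)}(2\pi/d)}=1+\gamma b .
\tag{11}
$$

Each has a remainder $O(\gamma^2)$ whose constant may depend on $\varepsilon$, $t$, $l$ and $\alpha$. The formulas below have errors $O(\varepsilon\ln^2\varepsilon)$ for $C_l$, and $O(\varepsilon^2\ln^2\varepsilon)$ for $h_l$ and $b$. They involve Euler's constant $\gamma_E$ and the auxiliary functions of the sine and cosine integrals,

$$
f(\zeta)=\int_1^\infty\frac{\sin\zeta(\tau-1)}\tau\,d\tau,\qquad 
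g(\zeta)=\int_1^\infty\frac{\cos\zeta(\tau-1)}\tau\,d\tau .
$$

**Uncorrelated phases, any time.** For $\alpha=0$, with $v=l\kappa/2\pi$,

$$
\boxed{\,C_l=\frac12\ln\frac{e^{\gamma_E}\kappa}{4\pi^2}+\ln v-\frac1{2v}-\frac{\Gamma'(v)}{\Gamma(v)}-\frac52\,g(l^2\kappa)\,}
\tag{12}
$$

$$
h_l=f(l^2\kappa)-2\sqrt\pi\,\varepsilon .
\tag{13}
$$

At $t=T_d$ one has $C_1=-0.891$, $C_2=-0.915$, and $C_l\to-0.977$ for large $l$. Since $C_l\to+\infty$ both as $\kappa\to0$ and as $\kappa\to\infty$, the shift reverses at short and at long times. For $l=1$, the expression (12) vanishes near $0.14\,T_d$ and $5\,T_d$.

**Talbot time, any coherence.** For $t=T_d$ and $y=\alpha^2<1$,

$$
C_1=\frac{\gamma_E-\ln4\pi}2+\sum_{1\le p\le q}y^{p-1}\Pi_{pq}\,g(\pi pq),
\tag{14}
$$

where $\Pi_{pq}$ is given by the table.

| | $p$ odd | $p$ even |
|---|---|---|
| $q>p$ | $4p(1-y^2)-2-2y^2+8(-1)^qy$ | $4y-4(-1)^qp(1-y^2)$ |
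| $q=p$ | $p(1-y)(1+3y)-\frac32-4y-\frac12y^2$ | $2y-p(1-y)(3+y)$ |

The function (14) satisfies

$$
C_1<-0.28\quad\text{for all }0\le\alpha<1,\qquad \lim_{\alpha\to1}C_1=-\frac32 .
\tag{15}
$$

The height of the principal wide peak is given by

$$
h_1=(1-y^2)\sum_{p=1,3,\dots}y^{p-1}\Big[f(\pi p^2)-\frac{2\sqrt\pi\,\varepsilon}p\Big],
\tag{16}
$$

and, for $\alpha>0$, that of the narrow peak by

$$
\begin{aligned}
b={}&(1-y)\Big[-2f(\pi)+(1+y)\sum_{p\ge2}(-y)^{p-2}f(\pi p^2)+2\sum_{p\ge1}y^{p-1}f\big(\pi p(p+1)\big)\Big]\\
&+2\sqrt\pi\,\varepsilon\,\frac{1-y^2}{y^2}\ln(1-y^2).
\end{aligned}
\tag{17}
$$

### 5.2. Asymptotics of the sums

Fix $l\ge1$ and write $x=x_l$. For $|x|\le1$, every other $|x_{l'}|$ is at least of order $L|l-l'|$. By (10), only the term of (8) with both indices equal to $l$ survives, up to exponentially small corrections. Thus

$$
S=w_l^2\,[M_l+2\gamma R(x)]+O(\gamma^2),\qquad R=\mathrm{Im}\sum_{\mu,\nu}M^{ll}_{\mu\nu}T^l_{\mu\nu},
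$$

$$
M_l=\sum_{|\beta|<l}(\alpha^{2|\beta|}-\alpha^{2l})\cos\beta kd>0 .
$$

At $t=T_d$ we have $\kappa=\pi-O(\varepsilon^4)$. The sums are cut off at indices of order $1/\varepsilon$, so replacing $\kappa$ by $\pi$ costs only $O(\varepsilon^3)$. In both cases of Section 5.1, $M_l$ is then stationary at $x=0$. The maximum of $S$ moves to $x=\gamma R'(0)/M_l$, so that

$$
C_l=\frac{R'(0)}{l\lambda M_l},\qquad h_l=\frac{R(0)}{M_l}.
$$

**Terms with $\mu\nu=0$.** Here $Y=\bar c_lc_0$, so the coefficient is always $M_l$. The kernels add up to

$$
F(u)=2\sum_\nu e^{-(\nu\xi-u/2)^2}-e^{-u^2/4}.
$$

This function is even in $u$, and $F(0)$ is real. Uniformly in $\xi$,

$$
F(u)-F(0)=-\tfrac12\big[\Xi(\xi)-\tfrac12\big]u^2+O(u^4),\qquad 
\Xi(\xi)=\sum_\nu(1-2\nu^2\xi^2)e^{-\nu^2\xi^2}.
$$

For small $\xi$ the uniformity follows from Poisson summation, which also shows that $\Xi$ is exponentially small there. These terms contribute $O(\varepsilon^2|\ln\varepsilon|)$ to $h_l$. To $C_l$ they contribute, with the same accuracy,

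$$
I=\int_0^\Theta\big[\Xi(L\cos\vartheta)-\tfrac12\big]\frac{\cos2(\Theta-\vartheta)}{\cos\vartheta}\,d\vartheta
\simeq\frac12\ln\frac2{\cos\Theta}-1+\int_\lambda^\infty\frac{\Xi-1}\xi\,d\xi .
$$

The Mellin transform $\int_0^\infty\xi^{\eta-1}(\Xi-1)\,d\xi$ equals $(1-\eta)\Gamma(\eta/2)\zeta_{\rm R}(\eta)$, where $\zeta_{\rm R}$ is Riemann's zeta function. Its expansion at $\eta=0$ gives $\ln\lambda+1+\gamma_E/2-\ln2\pi$ for the last integral. Hence

$$
I=\frac12\ln\frac{e^{\gamma_E}\kappa}{4\pi^2}.
\tag{18}
$$

**Coefficients with $\mu\nu\ne0$.** We need three properties, all consequences of (2).

1. The $Q_\beta$ decay as $\alpha^{2\min(|\mu|,|\nu|)-2l}$, and only $O(\min(|\mu|,|\nu|)+l)$ of them are nonzero.
2. For $|\nu|\ge|\mu|+2l$, the factors $\bar c_lc_\mu$ and $\bar c_{\mu+\nu}c_\nu$ of $Y$ involve separated increments. Then $Q_\beta=Q'_\beta+Q''_{\beta-\nu}$, where $Q'$ and $Q''$ do not depend on $\nu$.
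3. The numbers $\hat Q_\beta=Q_\beta e^{i(l\beta-\mu\nu)\kappa}$ are real. In the range of property 2, the phase factors multiplying $Q'$ and $Q''$ depend on $\nu$ only through its parity.

Property 3 is clear for $\kappa=\pi$. For $\alpha=0$, the only nonzero coefficients are $Q_\nu=1$ at $\mu=l$ and $Q_\mu=1$ at $\nu=l$, and their phase factors equal one.

**Kernels with $\mu\nu\ne0$.** The range $\vartheta<\pi/3$ in (7) is exponentially small. In the remaining range use $\tau=\sin2\vartheta/\sin2\Theta$, which makes the last term of the exponent exactly $-i\zeta\tau$, with $\zeta=\mu\nu\kappa$. Then

$$
\xi=\lambda\tau,\qquad u=l\lambda-ix,\qquad \frac{d\vartheta}{\cos\vartheta}=-\frac{d\tau}\tau,
$$

up to smooth relative corrections $O(\lambda^2\tau)$.

One integration by parts bounds the effect of these corrections by $C\lambda^2|\ln\lambda|\,e^{-c\lambda^2(\mu^2+\nu^2)}/|\mu\nu|$. This holds for complex $|x|\le1$, and hence also for the $x$ derivative. By property 1, the total error is $O(\lambda^2\ln^2\lambda)$. The terms with $\mu\nu\ne0$ therefore give

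$$
R(0)=-\sum\hat Q_\beta\int_1^\infty\frac A\tau\,\sin\zeta(\tau-1)\,d\tau,
\tag{19}
$$

$$
R'(0)=\lambda\sum\hat Q_\beta\int_1^\infty\frac A\tau\Big[2\beta+\frac l2-(\mu+\nu)\tau\Big]\cos\zeta(\tau-1)\,d\tau .
\tag{20}
$$

The sums run over $\mu,\nu,\beta$, and

$$
A=\exp\{-\lambda^2[(\mu^2+\nu^2)\tau^2-l(\mu+\nu)\tau+l^2/4]\}.
$$

For a function $\phi$ that decays at infinity, integration by parts gives

$$
\Big|\int_1^\infty\!\phi\cos\zeta(\tau-1)\,d\tau\Big|\le\frac2{\zeta^2}\int_1^\infty\!|\phi''|,\qquad
\Big|\int_1^\infty\!\phi\sin\zeta(\tau-1)\,d\tau-\frac{\phi(1)}\zeta\Big|\le\frac2{|\zeta|^3}\int_1^\infty\!|\phi'''| .
\tag{21}
$$

By symmetry take $|\nu|\ge|\mu|$. In the range of property 2, pair the terms $\nu$ and $-\nu$.

In (20), subtract $(2\beta+l/2)g(\zeta)$ from each integral. The part of the bracket proportional to $\nu$ then survives only through

$$
A_\nu-A_{-\nu}=2\sqrt{A_\nu A_{-\nu}}\,\sinh(l\lambda^2\nu\tau).
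$$

The rest of the bracket is $O(|\mu|\tau)$, and so is the whole bracket in the unpaired terms. Rescaling $\tau$ by $\lambda|\nu|$ shows that the remaining amplitude has $\int|\phi''|\le C|\mu|\min(1,\lambda|\nu|)$. By (21) and property 1, its total contribution to $C_l$ is $O(\lambda|\ln\lambda|)$. Consequently

$$
C_l=I+\frac1{M_l}\sum_{\mu\nu\ne0}g(\mu\nu\kappa)\sum_\beta\hat Q_\beta\Big(\frac{2\beta}l+\frac12\Big).
\tag{22}
$$

Here and below, the sum over $\mu,\nu$ is taken over expanding squares centred at the origin.

In (19), apply (21) to $\phi=(A-1)/\tau$. The integral equals

$$
f(\zeta)+\frac{A(1)-1}\zeta+O\Big(\frac{\min(1,\lambda^2\nu^2)}{|\zeta|^3}\Big).
$$

The error terms sum to $O(\lambda^2|\ln\lambda|)$. After pairing, the middle term becomes $2l\lambda^2e^{-\lambda^2\nu^2}/\mu\kappa$ to leading order. Its sum over $\nu>0$ is $\sqrt\pi\,l\varepsilon/\mu+O(\lambda^2)$, shared equally between even and odd $\nu$. Including the symmetric region $|\mu|>|\nu|$, we obtain

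$$
h_l=-\frac1{M_l}\Big[\sum_{\mu\nu\ne0}f(\mu\nu\kappa)\sum_\beta\hat Q_\beta+2\sqrt\pi\,l\varepsilon\sum_{\mu\ne0}\frac{\bar Q_\mu}\mu\Big],
\tag{23}
$$

where $\bar Q_\mu$ is the value of $\sum_\beta\hat Q_\beta$ at large $|\nu|$, averaged over the parity of $\nu$.

The same argument applies to (9) at $k=2\pi/d$ and $t=T_d$. Thus $b$ is given by (23) with $l=2$, with $M_l$ replaced by $y$, and with $\sum_\beta\hat Q_\beta$ replaced by $(-1)^{\mu\nu}\langle Y\rangle$.

### 5.3. Evaluation of the coefficients

**Uncorrelated phases.** Here $M_l=1$. The lines $\mu=l$ and $\nu=l$ contribute equally, and their intersection is counted once. Equation (22) becomes

$$
C_l=I+2\sum_{\nu\ge1}g(l\nu\kappa)-\tfrac52\,g(l^2\kappa).
$$

For $\zeta>0$ one has $g(\zeta)=\int_0^\infty\eta e^{-\zeta\eta}\,d\eta/(1+\eta^2)$, so that $0<g<\zeta^{-2}$. This representation and Binet's formula [14] give

$$
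2\sum_{\nu\ge1}g(2\pi v\nu)=\ln v-\frac1{2v}-\frac{\Gamma'(v)}{\Gamma(v)},
\tag{24}
$$

which proves (12). Since $f$ is odd and $\bar Q_\mu=\delta_{\mu l}$, equation (23) gives (13).

**Principal wide peak at $T_d$.** Now $l=1$ and $M_1=1-y$. Let $p=|\mu|\le q=|\nu|$, and take $\mu>0$ when $\mu=-\nu$. By (2), the nonzero values of $Q_\beta/(1-y)$ are:

- for $\mu=p$, the value $y^{p-1}$ on $\nu\le\beta<\nu+p$, and $-y^p$ on $1\le\beta<p$;
- for $\mu=-p$, the value $y^p$ on $-p\le\beta\le0$, and $-y^{p+1}$ on $\nu-p\le\beta<\nu$.

The sums over $\beta$ in (22) telescope, because

$$
(-1)^\beta(2\beta+\tfrac12)=W(\beta+1)-W(\beta),\qquad W(\beta)=(-1)^\beta(\tfrac14-\beta).
$$

Adding the eight pairs $(\mu,\nu)$ with given $p<q$, or the four pairs with $p=q$, yields (14) and the table.

In (23), the terms with $p<q$ cancel. The diagonal terms give $h_1$ the contribution $y^{p-1}(1-y^2)f(\pi p^2)$ for odd $p$, and zero for even $p$. Also, $(\bar Q_p-\bar Q_{-p})/(1-y)$ equals $y^{p-1}(1-y^2)$ for odd $p$ and vanishes for even $p$. This proves (16).

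**Sign of the shift.** The binomial inequality $p(1-y)y^{p-1}+y^p\le1$ gives

$$
y^{p-1}\Pi_{pq}\le8\quad(q>p),\qquad y^{p-1}\Pi_{pp}\le4 .
$$

Moreover $\Pi_{11}<0$. With $g(\zeta)<\zeta^{-2}$, the series in (14) is less than

$$
\frac8{\pi^2}\cdot\frac{\pi^4}{120}+\frac4{\pi^2}\Big(\frac{\pi^4}{90}-1\Big)<0.692 .
$$

The constant term of (14) is $-0.977$, so the inequality in (15) follows.

As $y\to1$, the series tends to $-6E_1+16E_2-8E_4$, where $E_j=\sum_{p,q\ge1}g(\pi jpq)$. Sum (24) over $v=jp/2$, expressing $\Gamma'/\Gamma$ through harmonic numbers and using Stirling's formula. This gives

$$
4E_1=\ln4\pi-\gamma_E-1,\qquad 4E_2=\ln2\pi-\gamma_E-1,\qquad 4E_4=\ln\pi-\gamma_E-\tfrac12 .
$$

All logarithms and $\gamma_E$ cancel in (14), leaving $-3/2$.

**Narrow peak.** For $l=2$, equation (2) gives $\langle Y\rangle=\alpha^{|\mu|+|\mu-2|}$ whenever $|\mu|\le|\nu|$, with the same convention for $\mu=-\nu$. There are two exceptions:

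- $\langle Y\rangle=y^2$ at $(\mu,\nu)=(1,1)$;
- $\langle Y\rangle=y^p$ at $(\mu,\nu)=(-p,p+1)$.

In the first sum of (23), only $q=p$ and $q=p+1$ escape cancellation. They give the first line of (17). In the second sum, $\bar Q_\mu=\alpha^{|\mu|+|\mu-2|}$ for even $\mu$ and vanishes for odd $\mu$. This gives the logarithm in (17).

## 6. Comparison with calculation and experiment

The typical parameters of [6] are $N_0=500$, $a=1520$ bohr, $d=5.3\ \mu$m, lattice depth $s=20$ and trap anisotropy $27.4$. The quoted width is $\sigma=1.36\,l_z$, where $l_z=0.564\ \mu$m is the rms oscillator length. These values give $\varepsilon=0.145$ and $\gamma=0.69$. Neither $\gamma$ nor $\lambda=0.45$ is very small, so the numbers below are estimates.

**Size of the shift.** At $t=T_d$, equation (11) gives a relative shift $2\pi\gamma\varepsilon^2C_1=0.091\,C_1$. This is $-8\%$ for $\alpha=0$ and $-14\%$ for $\alpha\to1$. In a partially coherent run with somewhat different parameters, the first two wide peaks were found at $kd/2\pi=0.45$ and $0.9$, a shift of $-10\%$ [4]. That fit assumed equidistant peaks. The near equality of $C_1$ and $C_2$ in (12) supports this assumption for uncorrelated phases.

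**Dependence on the width.** Since $G\propto\sigma^{1/2}$, the shift scales as $\sigma^{7/2}$. Reducing $\sigma$ from $1.36\,l_z$ to $l_z$ reduces it by a factor $1.36^{7/2}=2.9$. The calculation of [6] found a factor of 2–3.

This sensitivity makes an independent measurement of $\sigma$ desirable. We have used the width quoted in [6], but the variational equation printed there gives $\sigma\approx1.05\,l_z$ when we insert the listed parameters.

**Measurement of coherence.** The factor $\alpha$ is inferred from the ratio of the narrow and wide peaks. The interaction multiplies this ratio by $1+\gamma(b-h_1)$. At small $\alpha$, the terms linear in $\varepsilon$ cancel between (16) and (17), leaving

$$
b-h_1=-3f(\pi)+2f(2\pi)+f(4\pi)=-0.46 .
$$

The ratio is then proportional to $\alpha^2$. An ideal-gas analysis therefore underestimates $\alpha$ by a fraction $0.23\gamma$, about 16% for these parameters.

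Our formulas describe the same model as [6]. They do not explain the excess of its calculated heights over the data at $s\le18.4$.

## 7. Conclusion

In the Pitaevskii–Gross model of a long chain, the narrow peaks are fixed and the wide peaks obey Rayleigh statistics at any repulsion. To first order in the interaction, the spectrum is given by (8) and (9) for any coherence, width and expansion time. For narrow condensates these formulas reduce to the explicit laws (12)–(17).

The laws account for the direction, approximate size and width dependence of the previously computed shift. They also predict its dependence on coherence, its reversal at short and long times, and a correction to the measured coherence factor. Explicit positions and heights beyond first order remain to be found.
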